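# The KPZ limit of directed mean curvature flow via Itô calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerasimovičs, Hairer and Matetski showed, by extending the theory of regularity structures, that a curve driven by curvature and a constant force through a weak Gaussian environment has KPZ fluctuations. We give a short proof of their theorem, for their whole class of quasilinear equations and in the same Hölder topology, based on Schauder estimates and Itô calculus. We exponentiate the solution and integrate by parts once in the noise. The resulting correction involves only the response of the solution over times of order one, which can be expanded by Taylor's formula. The argument allows rougher initial conditions. It also corrects the speed of the moving frame when the environment has no reflection symmetry.

## 1 Introduction

Let a curve in the plane move with normal velocity equal to its curvature plus $1+\sqrt\varepsilon\,\eta$, where $\eta$ is a random field that does not change in time. While the curve is a graph, its height $u(t,x)$ solves

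$$u_t=\frac{u_{xx}}{1+u_x^2}+\sqrt{1+u_x^2}\,\bigl(1+\sqrt\varepsilon\,\eta(u,x)\bigr).\tag{1.1}$$

We use the environment of [GHM]. Fix a white noise $\xi$ on $\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/\mathbb Z$, and a function $\rho\in C_c^\infty(\mathbb R^2)$ with integral one. Set

$$\zeta(y,x)=\varepsilon^{3/2}\xi(\varepsilon^2y,\varepsilon x),\qquad \eta=\rho*\zeta,\qquad \Gamma(z)=\int\rho(z+z')\rho(z')\,dz'.$$

The variable $y$ is the height and $x$ lies in $\mathbb T_\varepsilon=\mathbb R/\varepsilon^{-1}\mathbb Z$. The covariance of $\eta$ is the periodisation of $\Gamma$.

The limit will be the Cole–Hopf solution [BG] of

$$\partial_t\mathfrak h=\mathfrak h_{xx}+\lambda\mathfrak h_x^2+\sigma\xi,\qquad \mathfrak h(0)=h^0.\tag{1.2}$$

To define it, put $\phi(h)=(e^{\lambda h}-1)/\lambda$, with $\phi(h)=h$ if $\lambda=0$. The Itô equation $\partial_t\mathcal Z=\mathcal Z_{xx}+\sigma(1+\lambda\mathcal Z)\xi$, started from $\phi(h^0)$, has a unique mild solution. Its moments are locally bounded, and its stochastic integral part is parabolically Hölder of every exponent below $\frac12$ [Wa]. Moreover $1+\lambda\mathcal Z>0$ [Mu]. The Cole–Hopf solution is $\phi^{-1}(\mathcal Z)$.

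Let $G$ be the heat kernel on $\mathbb R$, extended by zero to negative times. With a further parameter $\sigma_2$, define

$$\gamma=\sigma^2\int G\,(\lambda\Gamma+\Gamma_y)\,dz,\qquad \nu=\int G\,\bigl(\sigma^2\lambda^2x\,\Gamma-\sigma^2x\,\Gamma_{yy}+\sigma\sigma_2\,\Gamma_x\bigr)\,dz.\tag{1.3}$$

**Assumption 1.** For some $\alpha\in(0,\frac12)$, the deterministic functions $h^0_\varepsilon=u(0,\cdot/\varepsilon)$ converge in $C^\alpha(\mathbb T)$ to $h^0$, and $\varepsilon^2\|h^0_\varepsilon\|_{C^{2+\alpha}}$ is bounded.

**Theorem 1.1.** *Let Assumption 1 hold, and take $\lambda=\frac12$ and $\sigma=\sigma_2=1$. There are constants $C_\varepsilon=\gamma\varepsilon^{-1}+O(1)$, independent of the initial condition, such that the following holds for every $T>0$. The solution of (1.1) exists up to time $T\varepsilon^{-2}$ with probability tending to one, and*

$$u\bigl(\varepsilon^{-2}t,\varepsilon^{-1}(x+\nu t)\bigr)-\varepsilon^{-2}t-C_\varepsilon t$$

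*converges in probability in $C([0,T],C^\alpha(\mathbb T))$ to the Cole–Hopf solution of (1.2) driven by the white noise $\xi(t,x+\nu t)$.*

The hypotheses of [GHM, Thm. 1.1] imply Assumption 1 with $\alpha=\frac13$. Our conclusion departs from theirs in the value of $\nu$. If $\rho$ is even in $x$, both values are zero. For general $\rho$ the formula printed in [GHM] has to be replaced by (1.3), as we explain in Appendix A. Since the limit determines $C_\varepsilon$ up to $o(1)$, these constants diverge like $\varepsilon^{-1}$ exactly when $\gamma\ne0$.

Equation (1.1) belongs to the class

$$u_t=a(u_x)u_{xx}+b(u_x)+\sqrt\varepsilon\,c(u_x)\,\eta(u,x).\tag{1.4}$$

**Assumption 2.** The functions $a,b,c$ are $C^7$ and, as $p\to0$,

$$a(p)=1+O(p^2),\qquad b(p)=1+\lambda p^2+O(p^4),\qquad c(p)=\sigma+O(p^2).$$

We set $\sigma_2=c''(0)$.

**Theorem 1.2.** *Under Assumptions 1 and 2, the conclusion of Theorem 1.1 holds for (1.4), with these values of $\lambda,\sigma,\sigma_2$.*

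With $a=1+F_1$, $b=1+p^2F_2$ and $c=F_3$, this contains the general theorem of [GHM, Sec. 7.5], again with the corrected speed. That theorem also assumes $\alpha>\frac13$, $c'''(0)=0$ and growth bounds at infinity. For the quenched KPZ equation we need no regularity of the initial condition.

**Theorem 1.3.** *Let $a=1$, $b=1+\lambda p^2$ and $c=\sigma$. If $h^0_\varepsilon$ is continuous and converges uniformly to $h^0$, then the convergence in Theorem 1.2 holds in $C([0,T]\times\mathbb T)$.*

We do not consider the higher-dimensional Edwards–Wilkinson model, which is also studied in [GHM].

### 1.1 Counterterms from Gaussian integration by parts

Write $\delta=\sqrt\varepsilon$. The slope of the curve is of order $\delta$ and we follow it for a time $\delta^{-4}$, so only terms of order at most four in $\delta$ can matter. Applying $\phi$ to the recentred height removes the term $\lambda u_x^2$. The main remaining term is a multiple of $\delta\,\eta(u,x)$.

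Gaussian integration by parts splits this term into a martingale increment and a trace. The trace involves the response of $u$ to a perturbation of $\eta$ near the current position of the curve. Because the curve moves at speed close to one, it has felt this perturbation only for a bounded time. The response is therefore a regular perturbation of a solution of the heat equation, and three terms of its expansion suffice. The first gives $\gamma$. The second gives $\nu$, up to total derivatives and terms of order four. All terms of order four can be replaced by their means. What is left is the Itô equation for $\mathcal Z$.

Most of these devices have precedents. An approximate Cole–Hopf transform was used for particle systems in [DT], following [BG], and for spatially discrete SPDEs in [Ya]. Adhikari and Chatterjee [AC] treat discrete growth models in the same weak noise regime without regularity structures, and they also average a quartic term. Gu and Tsai [GT] prove the Wong–Zakai theorem for the linear stochastic heat equation by classical stochastic analysis, using the Feynman–Kac formula. The integration by parts is known in physics as the Furutsu–Novikov formula [No]. Our a priori bound subtracts a linear solution, as in [DD]. Continuum models whose noise does not depend on the solution were treated by regularity structures in [HQ, HS], and the moving frame already appears in [HS].

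The step we add is to integrate by parts at the random height of the curve and to expand the response over a bounded time. This handles the quenched noise and the quasilinear terms together.

### 1.2 Outline of the paper

Section 2 constructs the solution up to a stopping time and bounds its derivatives. Section 3 contains the integration by parts. Section 4 derives the renormalised equation, and Section 5 proves the theorems. The constants $\gamma$ and $\nu$ are computed in Appendix A.

### 1.3 Notation and definitions

We write $\mathcal L=\partial_t-\partial_x^2$ and $\kappa=\frac1{10}\min(\alpha^2,\frac12-\alpha)$, and choose $r\ge1$ with $\operatorname{supp}\rho\subset[-r,r]^2$. We fix $T>0$ and $M>\sup_\varepsilon\|h^0_\varepsilon\|_{C^\alpha}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $T$ and $M$, and $\varepsilon$ is always small. An event has *overwhelming probability* if its complement has probability $O(\varepsilon^k)$ for every $k$.

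For a function of $x$, let $[f]_\alpha$ be its Hölder seminorm and set $\|f\|_*=\|f\|_\infty+\varepsilon^{-\alpha}[f]_\alpha$. This is the $C^\alpha(\mathbb T)$ norm of $f(\cdot/\varepsilon)$. For a time interval $I$, let $\|\cdot\|_{\alpha,I}$ be the Hölder norm on $I\times\mathbb R$ for the distance $d(z,z')=|t-t'|^{1/2}+|x-x'|$. Set

$$|\!|\!|h|\!|\!|_I=\|h_t\|_{\alpha,I}+\|h_x\|_{\alpha,I}+\|h_{xx}\|_{\alpha,I},\qquad \|h\|_{2+\alpha,I}=\|h\|_{\alpha,I}+|\!|\!|h|\!|\!|_I.$$

Besides the properties of $\mathcal Z$ recalled above, we use four classical facts.

**(F1)** *Schauder's estimate* [LSU, Thm. IV.5.1]. Let $I$ have bounded length, let $\|\beta_i\|_{\alpha,I}\lesssim1$, and let $\beta_2\ge\frac12$. Then $\psi_t=\beta_2\psi_{xx}+\beta_1\psi_x+\beta_0\psi+f$, with zero initial condition, has a unique solution in $C^{2+\alpha}$, and $\|\psi\|_{2+\alpha,I}\lesssim\|f\|_{\alpha,I}$.

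**(F2)** *Burkholder's inequality.* For $p\ge2$, martingale differences satisfy $\|\sum d_i\|_{L^p}^2\lesssim\sum\|d_i\|_{L^p}^2$, and Itô integrals satisfy $\|\int f\,d\zeta\|_{L^p}^2\lesssim\int\|f(z)\|_{L^p}^2dz$.

**(F3)** Let $F$ be a random field on $[0,(T+1)\varepsilon^{-2}]\times\mathbb T_\varepsilon$. Suppose that, for every $p$,

$$\sup_z\|F(z)\|_{L^p}\to0,\qquad \|F(z)-F(z')\|_{L^p}\lesssim(\varepsilon\, d(z,z'))^{1/2}.$$

Then $\sup_t\|F(t)\|_*\to0$ in probability. This follows by interpolating the two bounds and applying Kolmogorov's criterion.

**(F4)** Let $X$ be a smooth stationary field in a fixed finite sum of Wiener chaoses, with $\|X(0)\|_{L^2}+\|\nabla X(0)\|_{L^2}\lesssim s$. Then, with overwhelming probability, $|X|\le s\,\delta^{-\kappa/4}$ on $\{|y|\le\varepsilon^{-3}\}$. This follows from equivalence of moments [Nu, Sec. 1.4], Sobolev embedding on unit boxes and a union bound.

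## 2 Fixed point problem and a priori bounds

Set $v=1+\gamma\delta^2+\gamma_\varepsilon\delta^4$ and $C_\varepsilon=\varepsilon^{-2}(v-1)$. The bounded constants $\gamma_\varepsilon$ will be chosen in Proposition 4.3, and the estimates before it hold for any bounded choice. Define $h$ by

$$u(t/v,x)=t+h(t,x).$$

For a field $f(y,x)$, write $\hat f(t,x)=f(t+h(t,x),x)$. Subscripts are applied before the hat, so that $\hat f_y=\widehat{\partial_yf}$. Equation (1.4) becomes

$$\begin{aligned}\mathcal Lh&=\lambda h_x^2+\delta c(h_x)\hat\eta+\mathcal N,\\ \mathcal N&=(a(h_x)-1)h_{xx}+\bigl(b(h_x)-1-\lambda h_x^2\bigr)-(v-1)(1+h_t).\end{aligned}\tag{2.1}$$

The functions $Z=\phi(h)$ and $W=e^{\lambda h}=1+\lambda Z$ satisfy

$$\nabla Z=W\nabla h,\qquad \mathcal LZ=\delta Wc(h_x)\hat\eta+W\mathcal N.\tag{2.2}$$

Assumption 1 gives $[h(0)]_\alpha+[h_{xx}(0)]_\alpha\lesssim\varepsilon^\alpha$. By interpolation, $\|h_x(0)\|_{C^{1+\alpha}}\lesssim\varepsilon^\alpha$.

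We divide time into blocks $I_n=[t_n,t_{n+1}]$, where $t_n=n\ell$ and $\ell=2(M+r+1)$.

### 2.1 Local solutions

In the next lemma the data are deterministic and need not be periodic.

**Lemma 2.1.** *Let $I=[s,s']$ have length $\ell$ or $2\ell$, and let $S=[s-M-1,s'+M+1]\times\mathbb R$. Suppose that*

$$\|h(s)\|_\infty\le M,\qquad \|h_x(s)\|_{C^{1+\alpha}}\le\varepsilon^{\alpha/2},\qquad \|\eta\|_{C^4(S)}\lesssim\delta^{-\kappa}.$$

*(a) Equation (2.1) has a unique $C^{2+\alpha}$ solution on $I\times\mathbb R$. It satisfies $|h|\le M+\frac12$ and*

$$|\!|\!|h|\!|\!|_I\lesssim\|h_x(s)\|_{C^{1+\alpha}}+\delta^{1-\kappa}.$$

*(b) The solution is a $C^1$ function of $\eta\in C^4(S)$. Its derivative in the direction $f$ is $\delta\psi$, where $\psi(s)=0$ and*

$$v\psi_t=a\psi_{xx}+(a'h_{xx}+b'+\delta c'\hat\eta)\psi_x+\delta c\,\hat\eta_y\psi+c\hat f.\tag{2.3}$$

*Here the coefficients are evaluated at $h_x$. In particular $\|\psi\|_{2+\alpha,I}\lesssim\|f\|_{C^1}$.*

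*(c) If two such environments agree for $|x-x_0|\le\Lambda$, then the corresponding solutions differ by $O(e^{-\Lambda/2})$ in $C^{2+\alpha}$ on $\{|x-x_0|\le\Lambda/2\}$.*

*Proof.* Let $\vartheta=\|h_x(s)\|_{C^{1+\alpha}}+\delta^{1-\kappa}$. We look for $h$ as the heat flow of $h(s)$ plus a function that vanishes at time $s$ and has $C^{2+\alpha}$ norm at most $K\vartheta$. On this ball, the right-hand side of (2.1) is a $C^1$ function of $(h,\eta)$ with values in $C^\alpha$. Its norm is $O(\vartheta+K^2\vartheta^2)$ and its derivative in $h$ is $O(K\vartheta)$. By (F1), the Duhamel map is a contraction of the ball for large $K$ and small $\varepsilon$. This gives existence and the bounds in (a). The implicit function theorem gives (b).

The difference of two solutions solves a linear equation of the type in (F1), which proves uniqueness. In (c), the source of this equation is bounded in $C^\alpha$ and vanishes for $|x-x_0|\le\Lambda$. Multiply the difference by $\exp(-\sqrt{1+(x-x_0)^2})$. The product solves an equation of the same type with source $O(e^{-\Lambda})$, so (F1) gives (c). ∎

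### 2.2 Bounds on the noise

Let $Y$ be the stationary solution of $(\partial_y-\partial_x^2+\varepsilon)Y=\eta$. We call the fields $\partial^j\eta$, $\partial^jY_x$ and $\partial^jY_y$, for $j\in\mathbb N^2$, *basic fields*.

**Lemma 2.2.** *Any two basic fields, evaluated at points whose heights differ by $y$, have covariance $O((1+|y|)^{-1/2})$. Moreover, there is an event $\Omega_\varepsilon$ of overwhelming probability on which the following holds for $|y|\le\varepsilon^{-3}$: the basic fields with $|j|\le6$ are bounded by $\delta^{-\kappa/2}$, and*

$$|Y|\le\delta^{-1},\qquad \delta\,[Y(y,\cdot)]_\alpha\le\varepsilon^\alpha.$$

*Proof.* Let $p_s$ be the heat kernel on $\mathbb T_\varepsilon$. By Parseval's identity, both first derivatives of $e^{-\varepsilon s}p_s(x)$ have $L^2(\mathbb T_\varepsilon)$ norm $O(s^{-3/4})$ for $s\ge1$. We put the remaining derivatives on $\rho$, and all of them on $\rho$ when $s$ is bounded. Each basic field is then the convolution of $\zeta$ with a kernel whose $L^2(\mathbb T_\varepsilon)$ norm at height $s$ is $O((1+|s|)^{-3/4})$. The covariance bound follows by Cauchy–Schwarz.

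The spatial Fourier mode $k\in2\pi\varepsilon\mathbb Z$ contributes $O(\varepsilon/(k^2+\varepsilon))$ to the variance of $Y$. Summing over modes gives $\mathbb EY^2\lesssim\delta^{-1}$ and, for integers $1\le i\le\varepsilon^{-1}$,

$$\mathbb E|Y(y,x+i)-Y(y,x)|^2\lesssim\min(i,\delta^{-1})\le i^{2\alpha}\delta^{2\alpha-1}.$$

Apply (F4) to the basic fields, to $Y$ and to each of these increments. Non-integer increments are handled by the bound on $Y_x$. The Hölder bound follows because $\kappa<\frac12-\alpha$. ∎

### 2.3 A priori bounds

Let $\mathcal F_y$ be generated by $\zeta$ below height $y$, and set $\mathcal G_n=\mathcal F_{t_n+\ell/2}$. Let $\mathcal A_0$ be the sure event. For $n\ge1$, let $\mathcal A_n$ be the subset of $\mathcal A_{n-1}$ on which:

1. $t_n\le T\varepsilon^{-2}$;
2. $\|\eta\|_{C^4}\le\delta^{-\kappa}$ on $[t_{n-1}-M-1,t_n+M+1]\times\mathbb R$;
3. the solution, extended to time $t_n$ by Lemma 2.1, satisfies $\|h(t_n)\|_*\le M$ and $\|h_x(t_n)\|_{C^{1+\alpha}}\le\varepsilon^{\alpha/2}$.

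By induction and the choice of $\ell$, both $\mathcal A_n$ and $\mathbf 1_{\mathcal A_n}h(t_n)$ are $\mathcal G_n$-measurable. Let $N$ be the first $n$ for which $\mathcal A_n$ fails, and set

$$\tau=t_{N+1},\qquad \tau_*=t_N+\ell/2.$$

Then $\tau_*$ is an $(\mathcal F_y)$-stopping time. On $\Omega_\varepsilon$, Lemma 2.1 shows that the solution exists on $[0,\tau]$ and that $|h|\le M+\frac12$ there.

Our estimates use the weights

$$\omega_0(t)=\varepsilon^\alpha(1+t)^{(\alpha-1)/2},\qquad \omega=\omega_0+\delta^{1+\alpha^2},\qquad \mu=\omega+\delta^{1-\kappa}.$$

They change by at most a constant factor over a bounded time. They satisfy $\mu^2\lesssim\omega\le\mu\lesssim\varepsilon^\alpha$.

**Proposition 2.3.** *On $\Omega_\varepsilon$, we have $|\!|\!|h|\!|\!|_{I_n}\lesssim\mu(t_n)$ for $n\le N$. Moreover, on $[0,\tau]$,*

$$(h_t,h_x,h_{xx})=\sigma\delta\,(\hat Y_y,\hat Y_x,\hat Y_{xx})+O(\omega).\tag{2.4}$$

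*Proof.* Let $g=h-\sigma\delta\hat Y$. The chain rule gives

$$\mathcal L\hat Y=\hat\eta-\varepsilon\hat Y+\hat Y_y\,\mathcal Lh-2\hat Y_{xy}h_x-\hat Y_{yy}h_x^2.$$

The term $\sigma\delta\hat\eta$ therefore cancels in $\mathcal Lg$. On each block $I\subset[0,\tau]$ we get

$$|\!|\!|h-g|\!|\!|_I\lesssim\delta^{1-\kappa},\qquad \|\mathcal Lg\|_{\alpha,I}\lesssim\bigl(|\!|\!|h|\!|\!|_I+\delta^{1-\kappa}\bigr)^2.\tag{2.5}$$

Also $[g(t_k)]_\alpha\lesssim\varepsilon^\alpha$ for $k<N$, by condition 3 and Lemma 2.2.

We show by induction that $|\!|\!|g|\!|\!|_{I_n}\le K\omega(t_n)$ for a large constant $K$. For $n\le1$ this follows from Lemma 2.1. Let $2\le n\le N$, and assume the bound for all earlier blocks. Then $|\!|\!|h|\!|\!|_{I_k}\lesssim K\mu(t_k)$ for $k<n$. Lemma 2.1, started at $t=t_{n-1}$, extends this to $k=n$. By (2.5),

$$\|\mathcal Lg\|_{\alpha,I_k}\lesssim K^2\mu(t_k)^2\qquad(k\le n).$$

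Let $R=\delta^{\alpha-1}$, so that $\varepsilon^\alpha R^{\alpha-1}=\delta^{1+\alpha^2}$. Let $s$ be the smallest $t_k\ge0$ with $t_k\ge t-R^2$. Duhamel's formula gives

$$\|g_x(t)\|_\infty\lesssim\varepsilon^\alpha(t-s)^{(\alpha-1)/2}+K^2\int_s^t(t-t')^{-1/2}\mu(t')^2\,dt'.$$

The first term is $O(\omega(t))$. If $t\ge2R^2$, then $\mu\lesssim\delta^{1-\kappa}$ on $[s,t]$, and the integral is $O(R\delta^{2-2\kappa})=o(\delta^{1+\alpha^2})$. If $t\le2R^2$, the weight $\omega_0^2$ adds a term of order

$$\varepsilon^{2\alpha}t^{\alpha-1/2}\lesssim(\varepsilon R)^\alpha\omega(t)=o(\omega(t)).$$

On $[t_{n-1},t_{n+1}]$, split $g$ into the heat flow of $g(t)$ and a solution with zero initial condition. On $I_n$, the derivatives of the first part are $O(\|g_x(t)\|_\infty)$. The second part is bounded by (F1). Hence

$$|\!|\!|g|\!|\!|_{I_n}\le\bigl(K_0+o(1)K^2\bigr)\omega(t_n),$$

with $K_0$ independent of $K$. This closes the induction.

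Finally, differentiate $h=g+\sigma\delta\hat Y$. The extra terms produced by the chain rule are $O(\mu^2)=O(\omega)$, which gives (2.4). ∎

## 3 Renormalisation of the noise term

### 3.1 Gaussian integration by parts

Fix $n\ge1$ and $z_0=(t_0,x_0)$ with $t_n\le t_0<t_{n+1}$. We work on $\mathcal A_{n-1}$ and write $h^-(z_0)=h(t_{n-1},x_0)$.

We first localise the environment. Let $\Lambda=\delta^{-\kappa/2}$ and

$$B=[t_{n-1}-M-1,\,t_{n+1}+M+1]\times[x_0-\Lambda-1,\,x_0+\Lambda+1].$$

Let $\tilde\eta$ be $\eta$ multiplied by a smooth function of $x-x_0$ with bounded derivatives, equal to one on $[-\Lambda,\Lambda]$ and to zero outside $[-\Lambda-1,\Lambda+1]$. We regard $\tilde\eta$ as a non-periodic field. Let

$$\chi=\chi_0\bigl(\delta^{2\kappa}\|\eta\|^2_{H^6(B)}\bigr),$$

where $\chi_0$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. On $\Omega_\varepsilon$ the argument of $\chi_0$ is $O(\delta^{\kappa/2})$, so there $\chi=1$ and its derivative vanishes.

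Near the support of $\chi$, Sobolev embedding allows us to apply Lemma 2.1 to $\tilde\eta$. Let $\tilde h$ be the resulting solution on $[t_{n-1},t_{n+1}]$ started from $h(t_{n-1})$, and put

$$U=t_0+\tilde h(z_0),\qquad \Phi=\chi\,e^{\lambda\tilde h(z_0)}c(\tilde h_x(z_0)).$$

Given $h(t_{n-1})$, these are $C^1$ functions of $\eta\in H^6(B)$ with bounded derivatives. For $f\in C_c^\infty(\mathbb R^2)$, let $D_f$ be the derivative in the direction $f(\cdot-U,\cdot-x_0)$, with $U$ held fixed in this direction. Define

$$\begin{aligned}m(z_0)&=\delta\,\mathbf 1_{\mathcal A_{n-1}}\bigl(\Phi\,\eta(U,x_0)-D_\Gamma\Phi+\Phi\,D_{\Gamma_y}U\bigr),\\ m_0(z_0)&=\sigma\delta\,\mathbf 1_{\mathcal A_{n-1}}e^{\lambda h^-(z_0)}\,\eta\bigl(t_0+h^-(z_0),x_0\bigr).\end{aligned}$$

We set $m=0$ outside the support of $\chi$, and $m=m_0=0$ for $t_0<\ell$.

**Lemma 3.1.** *The variables $m(z_0)$ and $m_0(z_0)$ are measurable with respect to $\mathcal G_{n-1}$ and the restriction of $\zeta$ to*

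$$[t_n-\ell/2,\,t_{n+1}+\ell/2]\times[x_0-2\Lambda,\,x_0+2\Lambda].$$

*Both have conditional mean zero given $\mathcal G_{n-1}$. For every $p$,*

$$\|m(z_0)-m_0(z_0)\|_{L^p}\lesssim\delta^{1+\alpha-\kappa}.$$

*Proof.* Measurability is clear from the construction. For $y\in[t_n-M-1,t_{n+1}+M+1]$, the Gaussian variable $\eta(y,x_0)$ is independent of $\mathcal G_{n-1}$. This shows that $m_0$ is conditionally centred.

The covariance of $\eta(y,x_0)$ with $\eta|_B$ is $\Gamma(\cdot-y,\cdot-x_0)$. Let $D^y$ be the derivative in this direction, and let $\mathbb E'$ be the expectation given $\mathcal G_{n-1}$. One-dimensional Gaussian integration by parts gives

$$\mathbb E'[\Psi\,\eta(y,x_0)]=\mathbb E'[D^y\Psi]$$

for every bounded $C^1$ function $\Psi$ with bounded derivative.

Take $\Psi=\Phi\,\varphi(y-U)$, where $\varphi$ is a smooth probability density supported in $[-\frac12,\frac12]$. Integrate over $y$, and integrate by parts in $y$ in the term containing $\varphi'$. This yields

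$$\mathbb E'\int\varphi(y-U)\bigl(\Phi\,\eta(y,x_0)-D^y\Phi-\Phi\,\partial_yD^yU\bigr)\,dy=0.$$

At $y=U$ we have $\partial_yD^yU=-D_{\Gamma_y}U$. Letting $\varphi$ tend to a Dirac mass, we obtain $\mathbb E'm(z_0)=0$ by bounded convergence.

On $\Omega_\varepsilon$, Lemma 2.1 gives $|\tilde h(z_0)-h^-(z_0)|+|\tilde h_x(z_0)|\lesssim\delta^\alpha$, and shows that $D_\Gamma\Phi$ and $D_{\Gamma_y}U$ are $O(\delta)$. So $|m-m_0|\lesssim\delta^{1+\alpha-\kappa}$ on that event. Its complement contributes less than any power of $\delta$, since $m$ and $m_0$ have bounded moments. ∎

### 3.2 Expansion of the trace

**Definition 3.2.** A *form of degree $j$* is a finite sum of expressions

$$q(z)=\int\prod_{i=1}^jX_i(z+z_i)\,k(dz_1,\dots,dz_j),\qquad X_i\in\{\delta,\ h_t,\ h_x,\ h_{xx},\ \delta\hat\eta,\ \delta\hat\eta_y\}.$$

Here $k$ is a deterministic signed measure, independent of $\varepsilon$, with all absolute moments finite, and supported on points whose time components lie in $[-2r,0]$.

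By Proposition 2.3, a form of degree $j$ is $O(\mu^j)$ on $[\ell,\tau]$ on the event $\Omega_\varepsilon$.

**Proposition 3.3.** *There are forms $q_1,q_2$ of degrees one and two, depending only on $a,b,c,\rho$, such that on $\Omega_\varepsilon$ and for $\ell\le t<\tau$,*

$$\delta Wc(h_x)\hat\eta=m+\delta^2W(\gamma+q_1+q_2)+O(\mu^5).\tag{3.1}$$

*The form $q_1$ involves only $h_x$, $h_t$ and $\delta\hat\eta_y$. The measure paired with $h_x$ has total mass $-\nu$.*

*Proof.* Fix $z_0$ as above, and translate coordinates so that $z_0=0$. By Proposition 2.3 and Lemma 2.1(a), $|\!|\!|\tilde h|\!|\!|\lesssim\mu$ on the two blocks, where $\mu$ is evaluated at the original time $t_0$. We drop the tildes until the last paragraph.

Write $D_fh=\delta\psi^f$ and $f_*=\lambda\Gamma-\Gamma_y$. Since $\chi=1$ and its derivative vanishes, the definition of $m$ reads

$$\delta Wc(h_x)\hat\eta-m=\delta^2W\bigl(c(h_x)\psi^{f_*}+c'(h_x)\psi^\Gamma_x\bigr)\qquad\text{at }z=0.\tag{3.2}$$

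Let $f$ be $f_*$ or $\Gamma$; both are supported in $[-2r,2r]^2$. The function $\psi^f$ solves (2.3) with source $c(h_x)f(t+H,x)$, where $H=h-h(0)$. Define $\psi_0,\psi_1,\psi_2$, with zero initial conditions, by

$$\begin{aligned}\mathcal L\psi_0&=\sigma f,\\ \mathcal L\psi_1&=\mathcal B_1\psi_0+\sigma Hf_y,\\ \mathcal L\psi_2&=\mathcal B_1\psi_1+\mathcal B_2\psi_0+\tfrac12\sigma_2h_x^2f+\tfrac12\sigma H^2f_{yy},\end{aligned}$$

where

$$\begin{aligned}\mathcal B_1&=2\lambda h_x\partial_x+\sigma\delta\hat\eta_y,\\ \mathcal B_2&=-\gamma\delta^2\partial_t+\tfrac12a''(0)h_x^2\partial_x^2+h_x\bigl(a''(0)h_{xx}+\sigma_2\delta\hat\eta\bigr)\partial_x.\end{aligned}$$

We have $H=O(\mu)$ in $C^\alpha$ on $\{|x|\le2r\}$. So (F1) gives $\|\psi_j\|_{2+\alpha}\lesssim\mu^j$. By Assumption 2 and Taylor's formula, $\psi^f-\psi_0-\psi_1-\psi_2$ solves (2.3) with a source of $C^\alpha$ norm $O(\mu^3)$. By (F1) again, this remainder is $O(\mu^3)$ in $C^{2+\alpha}$.

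The three functions $\psi_j$ vanish before time $-2r$, and $\psi_0=\sigma G*f$ is deterministic and smooth. Over bounded times, $G$ and $\partial_xG$ are integrable with Gaussian tails. Furthermore,

$$H(z)=\int_0^1z\cdot\nabla h(\theta z)\,d\theta.$$

Duhamel's formula therefore shows that $\psi_j(0)$ and $\partial_x\psi_j(0)$ are forms of degree $j$, for $j=1,2$. Expanding $c$ and $c'$ in (3.2), we obtain (3.1) with constant term $\sigma\psi_0^{f_*}(0)$ and

$$q_1=\sigma\psi_1^{f_*}(0)+\sigma_2\,h_x(0)\,\partial_x\psi_0^\Gamma(0).\tag{3.3}$$

Appendix A identifies the constant term with $\gamma$, and the mass paired with $h_x$ with $-\nu$.

It remains to replace $(\tilde h,\tilde\eta)$ by $(h,\eta)$. Within distance $\Lambda/2$ of $x_0$, the error is exponentially small in $\Lambda$, by Lemma 2.1(c). The measures in the forms give mass $O(\Lambda^{-i})$, for every $i$, to the remaining region. Both errors are smaller than any power of $\delta$. ∎

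## 4 The renormalised equation

Let $P_t=\exp\bigl(t(\partial_x^2-\varepsilon\nu\partial_x)\bigr)$, and set

$$\mathcal Pf(t)=\int_\ell^tP_{t-s}f(s)\,ds\quad(t\ge\ell),\qquad \mathcal Pf(t)=0\quad(t<\ell).$$

We call $f$ *negligible* if $\mathbf 1_{\Omega_\varepsilon}\sup_{t\le\tau}\|\mathcal Pf(t)\|_*\to0$ in probability. The pointwise bounds in this section are understood on $\Omega_\varepsilon$ and for times in $[\ell,\tau]$.

**Lemma 4.1.** *A function $f$ is negligible in each of the following cases.*

*(a) $|f|\lesssim\omega\mu^3+\delta^{4+\kappa}$. This includes $f=O(\mu^5)$.*

*(b) $f=\partial_tg_0+\partial_xg_1$ in the sense of distributions, where $g_0,g_1$ are continuous, $|f|+|g_0|\lesssim\mu^2$ and $|g_1|\lesssim\mu^3$.*

*Proof.* For $s\lesssim\varepsilon^{-2}$, the heat kernel bounds give

$$\|P_sf\|_*+s^{1/2}\|\partial_xP_sf\|_*+s\|\partial_sP_sf\|_*\lesssim\varepsilon^{-\alpha}s^{-\alpha/2}\|f\|_\infty.\tag{4.1}$$

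In case (a), $|f|\lesssim\omega_0^4+\delta^{3-3\kappa}\omega_0+\delta^{4+\kappa}$. By (4.1), these three terms contribute $O(\varepsilon^{3\alpha})$, $O(\delta^{1-3\kappa})$ and $O(\delta^\kappa)$ respectively.

In case (b), use the bound on $f$ for $t-s\le1$, and integrate by parts on the rest of the time interval. Since $\mu^2\lesssim\varepsilon^{2\alpha}$ and $s^{-1-\alpha/2}$ is integrable at infinity, the terms involving $f$ and $g_0$ are $O(\varepsilon^\alpha)$. The term involving $g_1$ is at most a constant times

$$\varepsilon^{-\alpha}\int_0^t(t-s)^{-(1+\alpha)/2}\bigl(\varepsilon^{3\alpha}s^{(\alpha-1)/2}+\delta^{3-3\kappa}\bigr)ds\lesssim\varepsilon^{2\alpha}+\delta^{1-3\kappa}.\qquad∎$$

Given a form $q$ of degree four, define a stationary field $Q$ by substituting

$$(\delta,\ h_t,\ h_x,\ h_{xx},\ \delta\hat\eta,\ \delta\hat\eta_y)\ \longmapsto\ (1,\ \sigma Y_y,\ \sigma Y_x,\ \sigma Y_{xx},\ \eta,\ \eta_y)$$

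in Definition 3.2. Its mean is bounded uniformly in $\varepsilon$.

**Lemma 4.2.** *For every form $q$ of degree four, $W(q-\delta^4\,\mathbb EQ)$ is negligible.*

*Proof.* Let $X^*$ be the field substituted for $X$. By Proposition 2.3,

$$X(z+z_i)=\delta X^*\bigl((t+h(z),x)+z_i\bigr)+O\bigl(\omega(1+|z_i|)\bigr).$$

Here we used (2.4), and then replaced $h(z+z_i)$ by $h(z)$ at a cost $O(\delta^{1-\kappa}\mu|z_i|)$. Hence $q=\delta^4\hat Q+O(\omega\mu^3)$.

Let $Q^\circ=Q-\mathbb EQ$ and $L=\delta^{-\alpha}$, and define

$$\bar Q(y,x)=\frac1L\int_0^LQ^\circ(y+s,x)\,ds,\qquad \Psi(y,x)=-\int_0^L\Bigl(1-\frac sL\Bigr)Q^\circ(y+s,x)\,ds.$$

Then $\Psi_y=Q^\circ-\bar Q$. By Wick's formula and Lemma 2.2, the covariances of $Q$ and of its derivatives decay like $(1+|y|)^{-1/2}$. So $\bar Q$ and $\nabla\bar Q$ have variance $O(L^{-1/2})$. By (F4), with overwhelming probability,

$$|Q^\circ|\le\delta^{-\kappa},\qquad |\Psi|\le L\delta^{-\kappa},\qquad |\bar Q|\le\delta^{\alpha/4-\kappa}\le\delta^\kappa.$$

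The chain rule now gives

$$\delta^4W\hat Q^\circ=\partial_t(\delta^4W\hat\Psi)+O\bigl(\delta^{4+\kappa}+\delta^{4-\kappa}L\mu\bigr).$$

Since $L\mu\lesssim\delta^\alpha$, the error is $O(\delta^{4+\kappa})$ and falls under Lemma 4.1(a). The derivative falls under Lemma 4.1(b). ∎

**Proposition 4.3.** *There are bounded constants $\gamma_\varepsilon$, depending only on $a,b,c,\rho$ and $\varepsilon$, for which*

$$\mathbf 1_{\Omega_\varepsilon}\sup_{t\le\tau}\bigl\|Z(t)-P_tZ(0)-\mathcal Pm(t)\bigr\|_*\to0\quad\text{in probability}.$$

*Proof.* By (2.2) and (3.1),

$$\begin{aligned}\mathcal LZ=m-\gamma_\varepsilon\delta^4W&+\delta^2W(q_1+q_2)-(v-1)Z_t\\&+W(a(h_x)-1)h_{xx}+W\bigl(b(h_x)-1-\lambda h_x^2\bigr)+O(\mu^5).\end{aligned}$$

Write $f\equiv f'$ if $f-f'$ is the sum of a negligible term and $Wq$, with $q$ a form of degree four. Then $\delta^2Wq_2\equiv0$, and Taylor's formula gives $W(b(h_x)-1-\lambda h_x^2)\equiv0$. The terms $(v-1)Z_t$ and $\delta^2Z_t$ are negligible by Lemma 4.1(b).

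For the quasilinear term, let $A(p)=\int_0^p(a-1)=\frac16a''(0)p^3+O(p^4)$. Then

$$W(a(h_x)-1)h_{xx}=\partial_x\bigl(WA(h_x)\bigr)-\lambda Wh_xA(h_x)\equiv0.$$

It remains to treat $q_1$. Consider one of its terms $\int X(z+z')\,k(dz')$, and let $\bar k$ be the total mass of $k$. In the sense of distributions,

$$\int X(z+z')\,k(dz')=\bar kX(z)+\nabla\cdot\mathbf q(z),\qquad \mathbf q(z)=\int\!\!\int_0^1z'X(z+\theta z')\,d\theta\,k(dz').$$

Both components of $\mathbf q$ are forms of degree one, and $\nabla\cdot\mathbf q=O(\mu)$ by this identity. Lemma 4.1(b) therefore gives

$$\delta^2W\,\nabla\cdot\mathbf q=\nabla\cdot(\delta^2W\mathbf q)-\lambda\delta^2W\,\nabla h\cdot\mathbf q\equiv0.$$

So only $\bar k\,\delta^2WX$ remains. For the three possible factors $X$,

$$\begin{aligned}\delta^2Wh_x&=\varepsilon Z_x,\\ \delta^2Wh_t&=\delta^2Z_t\equiv0,\\ \delta^3W\hat\eta_y&=\partial_t(\delta^3W\hat\eta)-\delta^3W(\lambda\hat\eta+\hat\eta_y)h_t\equiv0.\end{aligned}$$

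By Proposition 3.3, it follows that $\delta^2Wq_1\equiv-\varepsilon\nu Z_x$.

Collecting terms, we find that up to a negligible term,

$$(\mathcal L+\varepsilon\nu\partial_x)Z=m+W(q-\gamma_\varepsilon\delta^4).$$

The form $q$ has degree four and depends only on $a,b,c,\rho$. In particular it does not involve $\gamma_\varepsilon$ or $M$. We choose $\gamma_\varepsilon=\mathbb EQ$, so that the last term is negligible by Lemma 4.2.

On the first block $[0,\ell]$, (2.2) gives $(\mathcal L+\varepsilon\nu\partial_x)Z=O(\delta^{1-\kappa}+\varepsilon^{2\alpha})=o(\varepsilon^\alpha)$. Its contribution tends to zero by (4.1). Duhamel's formula completes the proof. ∎

## 5 Convergence to the KPZ equation

Let $\varphi_z(z')$ be the periodic kernel of $P_{t-t'}$ evaluated at $x-x'$, with value zero for $t'\ge t$. For times of order at most $\varepsilon^{-2}$, Parseval's identity gives the following bounds in $L^2(\mathbb R_+\times\mathbb T_\varepsilon)$:

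$$\|\varphi_z\|_{L^2}\lesssim\delta^{-1},\qquad \|\varphi_z-\varphi_{\bar z}\|_{L^2}\lesssim d(z,\bar z)^{1/2}.\tag{5.1}$$

**Proposition 5.1.** *There is a predictable field $V$, bounded uniformly in $\varepsilon$, such that*

$$\sup_{t\le(T+1)\varepsilon^{-2}}\Bigl\|\mathcal Pm(t)-\sigma\delta\int\varphi_{(t,\cdot)}V\,d\zeta\Bigr\|_*\to0\quad\text{in probability}.$$

*On $\Omega_\varepsilon$, it satisfies $V=W+O(\varepsilon^\alpha)$ for times in $[2\ell,\tau_*]$.*

*Proof.* We first replace $m$ by $m_0$. Divide $\mathbb T_\varepsilon$ into an even number of arcs $J_j$ of length between $5\Lambda$ and $10\Lambda$. For a deterministic function $\varphi$, set

$$d_{n,j}=\int_{I_n\times J_j}\varphi\,(m-m_0).$$

Fix the parities of $n$ and $j$. The boxes of white noise given by Lemma 3.1 then have disjoint interiors, and those of level $n$ are $\mathcal G_{n+1}$-measurable. So, in lexicographic order, the $d_{n,j}$ are martingale differences. By Lemma 3.1 and Cauchy–Schwarz,

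$$\|d_{n,j}\|_{L^p}\lesssim\delta^{1+\alpha-\kappa}\Lambda^{1/2}\|\varphi\|_{L^2(I_n\times J_j)}.$$

Summing over the four parity classes with (F2) gives

$$\Bigl\|\int\varphi\,(m-m_0)\Bigr\|_{L^p}=o(\delta)\,\|\varphi\|_{L^2}.$$

By (5.1) and (F3), $\sup_t\|\mathcal P(m-m_0)(t)\|_*\to0$ in probability.

Next we write $m_0$ as an Itô integral. For $t'\in[t_n,t_{n+1})$ with $n\ge1$, and $w=(y,x)$, set

$$J(z',w)=\mathbf 1_{\mathcal A_{n-1}}e^{\lambda h^-(z')}\rho\bigl(t'+h^-(z')-y,\ x'-x\bigr),$$

with $\rho$ periodised. Set $J=0$ for $t'<\ell$. This kernel is bounded, and it vanishes unless $|t'-y|$ and $|x'-x|$ are at most $\ell/2$. It is $\mathcal G_{n-1}$-measurable and vanishes for $y\le t_n-\ell/2$, so it is predictable in $y$. Thus $m_0(z')=\sigma\delta\int J(z',w)\,\zeta(dw)$.

Put $V(w)=\int J(z',w)\,dz'$. By the stochastic Fubini theorem,

$$\mathcal Pm_0(z)-\sigma\delta\int\varphi_zV\,d\zeta=\sigma\delta\int\Bigl(\int\bigl(\varphi_z(z')-\varphi_z(w)\bigr)J(z',w)\,dz'\Bigr)\zeta(dw).$$

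The inner integral is at most a constant times $\int_{|e|\le\ell}|\varphi_{z-e}(w)-\varphi_z(w)|\,de$. By (5.1), this has $L^2$ norm $O(1)$. So (F2) shows that the right-hand side is $O(\delta)$ in $L^p$. Estimating its two terms separately shows that its increments in $z$ are $O(\delta\,d^{1/2})$ in $L^p$. Now (F3) applies.

Finally, let $y\in[2\ell,\tau_*]$. Every $t'$ that contributes to $V(w)$ lies in $[\ell,\tau)$, so the indicator in $J$ equals one. On $\Omega_\varepsilon$, Proposition 2.3 gives $h^-(z')=h(w)+O(\varepsilon^\alpha)$ for such $z'$. Since $\int\rho=1$, we obtain $V(w)=W(w)+O(\varepsilon^\alpha)$. ∎

*Proof of Theorem 1.1.* The coefficients of (1.1) satisfy Assumption 2 with $\lambda=\frac12$ and $\sigma=\sigma_2=1$, so Theorem 1.2 applies. ∎

*Proof of Theorem 1.3.* In this case (1.4) is semilinear, and $\eta$ is smooth with sublinear growth. The equation has global solutions and obeys the comparison principle. Given $\iota>0$, choose smooth functions $h^\pm$ with $h^-<h^0<h^+\le h^-+\iota$. For small $\varepsilon$, the solution lies between those started from $h^\pm(\varepsilon\,\cdot)$.

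Theorem 1.2 applies to these two solutions with the same constants $C_\varepsilon$. The Cole–Hopf solution is monotone in its initial condition and commutes with the addition of constants. So the two limits enclose the solution started from $h^0$ and differ by at most $\iota$. ∎

*Proof of Theorem 1.2.* We now pass to macroscopic variables. Write $Z_\varepsilon(t,x)=Z(\varepsilon^{-2}t,\varepsilon^{-1}x)$, define $V_\varepsilon$ and $h_\varepsilon$ in the same way, and put $\bar\tau=\varepsilon^2\tau_*\le T+1$. Let $\bar P$ be the semigroup of $\partial_x^2-\nu\partial_x$ on $\mathbb T$, and set

$$\mathcal I[f](t,x)=\sigma\int_0^t\!\!\int_{\mathbb T}\bar P_{t-s}(x-x')f(s,x')\,\xi(ds,dx').$$

Let $\mathcal Z$ solve $\mathcal Z=\bar P\phi(h^0)+\mathcal I[1+\lambda\mathcal Z]$, and let $\mathfrak h=\phi^{-1}(\mathcal Z)$. Then $\mathfrak h(t,x+\nu t)$ is the Cole–Hopf solution in the statement. Since $h^0$ is a $C^\alpha$ limit of $C^2$ functions, $\mathfrak h$ is continuous in time with values in $C^\alpha$, also after this change of frame.

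*Step 1: convergence up to $\bar\tau$.* Set $\Delta=\mathbf 1_{t\le\bar\tau}(V_\varepsilon-1-\lambda\mathcal Z)$. This field is predictable and has uniformly bounded moments. Propositions 4.3 and 5.1, together with $\phi(h^0_\varepsilon)\to\phi(h^0)$ in $C^\alpha$, give

$$\sup_{t\le\bar\tau}\|Z_\varepsilon(t)-\mathcal Z(t)-\mathcal I[\Delta](t)\|_{C^\alpha}\to0\quad\text{in probability}.\tag{5.2}$$

By Proposition 5.1, $V_\varepsilon=1+\lambda Z_\varepsilon+O(\varepsilon^\alpha)$ on $\Omega_\varepsilon$ for times in $[2\ell\varepsilon^2,\bar\tau]$. Hence

$$\Delta=\lambda\mathbf 1_{t\le\bar\tau}\,\mathcal I[\Delta]+e_\varepsilon,$$

where $\sup_x|e_\varepsilon(t,x)|\to0$ in probability for each $t>0$. The moments of $e_\varepsilon$ are bounded because those of $\Delta$ and $\mathcal I[\Delta]$ are. So $\sup_x\mathbb E\,e_\varepsilon(t,x)^2\to0$.

Along any sequence $\varepsilon\to0$, let $D(t)=\limsup\sup_x\mathbb E\,\Delta(t,x)^2$. This function is bounded. By Itô's isometry and Fatou's lemma,

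$$D(t)\lesssim\int_0^t(t-s)^{-1/2}D(s)\,ds\qquad(t>0).$$

Iterating this inequality gives $D=0$. By interpolation, $\sup_x\|\Delta(t,x)\|_{L^p}\to0$ boundedly, for every $p$ and $t>0$. By (F2) and (5.1), $\mathcal I[\Delta]$ satisfies the hypotheses of (F3) in microscopic variables. Together with (5.2), this gives

$$\sup_{t\le\bar\tau}\|Z_\varepsilon(t)-\mathcal Z(t)\|_{C^\alpha}\to0\quad\text{in probability}.\tag{5.3}$$

*Step 2: removal of the stopping time.* Given $\iota>0$, choose $M$ so large that

$$\sup_{t\le T+1}\|\mathfrak h(t)\|_{C^\alpha}\le M-1$$

with probability at least $1-\iota$. This does not affect $C_\varepsilon$. The function $\phi^{-1}$ is smooth on $\phi([-M-1,M+1])$. So, on this event, (5.3) implies that $\sup_{t\le\bar\tau}\|h_\varepsilon(t)-\mathfrak h(t)\|_{C^\alpha}\to0$ in probability.

Since $t_N\le\tau_*$, we get $\|h(t_N)\|_*\le M$ with probability at least $1-\iota-o(1)$. On $\Omega_\varepsilon$, condition 2 in the definition of $\mathcal A_N$ holds, and Proposition 2.3 gives

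$$\|h_x(t_N)\|_{C^{1+\alpha}}\lesssim\varepsilon^\alpha=o(\varepsilon^{\alpha/2}).$$

Thus $\mathcal A_N$ can fail only through condition 1, which means that $\bar\tau>T$. As $\iota$ is arbitrary, $h_\varepsilon\to\mathfrak h$ in probability in $C([0,T],C^\alpha)$.

Finally,

$$u(\varepsilon^{-2}t,\varepsilon^{-1}x)-\varepsilon^{-2}t-C_\varepsilon t=h_\varepsilon(vt,x).$$

Since $v\to1$ and $T$ is arbitrary, the theorem follows on replacing $x$ by $x+\nu t$. ∎

## Appendix A Computation of the renormalisation constants

We use the notation of Proposition 3.3. Since $\Gamma(-z)=\Gamma(z)$,

$$f_*(-z)=(\lambda\Gamma+\Gamma_y)(z),\qquad (\partial_yf_*)(-z)=-(\lambda\Gamma_y+\Gamma_{yy})(z).$$

The constant term is therefore

$$\sigma\psi_0^{f_*}(0)=\sigma^2\int G(z)f_*(-z)\,dz=\gamma.$$

The mass paired with $h_x$ is obtained by evaluating (3.3) at $h=x$ and $\eta=0$. In that case

$$\psi_1^{f_*}=\sigma\,G*\bigl(2\lambda\,\partial_xG*f_*+x\,\partial_yf_*\bigr).$$

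The semigroup property gives $G*\partial_xG=t\,\partial_xG=-\frac12xG$. Hence

$$\psi_1^{f_*}(0)=-\sigma\int xG(z)\,(\lambda f_*+\partial_yf_*)(-z)\,dz=\sigma\int xG\,(\Gamma_{yy}-\lambda^2\Gamma)\,dz.$$

Also $\partial_x\psi_0^\Gamma(0)=-\sigma\int G\,\Gamma_x$. Substituting both into (3.3) gives $-\nu$, with $\nu$ as in (1.3).

**Remark A.1.** The speed given in the introduction of [GHM] is

$$2\lambda\sigma^2\iiint\partial_t\rho(z_1)\rho(z_2)(x_1-x_2-x_3)\,G(z_3)\,\partial_x^2G(z_1-z_2-z_3)\,dz_1dz_2dz_3.$$

Replacing $\rho$ by $s^{-3}\rho(s^{-2}y,s^{-1}x)$ multiplies this expression by $s^{-2}$. It multiplies the three terms of $\nu$ in (1.3) by $1$, $s^{-4}$ and $s^{-2}$ respectively. So the two speeds differ for large $s$ whenever $\lambda\sigma\neq0$ and $\int xG\,\Gamma\ne0$. The last condition holds, for example, if $\rho$ is the average of a narrow nonnegative bump, even in $x$, and its translate by $(1,1)$.

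For $\lambda\ne0$ and non-constant $h^0$, at most one speed can be correct, because a Cole–Hopf solution must have $\mathbb Ee^{\lambda\mathfrak h}$ solving the heat equation without drift. The discrepancy can be traced to [GHM, App. A], where several constants are discarded using the substitution $z\mapsto-z$. This substitution does not preserve the time support of the heat kernel. Those cancellations do hold when $\Gamma$ is even in $x$.
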